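# Weierstrass homomorphisms without flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring homomorphism $A\to B$ is *Weierstrass* if every element of $B$ is a unit times an element coming from $A$. Đoàn Trung Cường characterized the flat Weierstrass homomorphisms of Noetherian rings with local target. We characterize all Weierstrass homomorphisms of Noetherian rings with semilocal target. His equality of residue fields is replaced by an inequality between the residue degree and a codimension in the cotangent space. For faithfully flat or finite extensions we also remove the semilocal hypothesis: the only further obstruction is the kernel of $\operatorname{Pic}A\to\operatorname{Pic}B$.

## 1. Introduction

Rings are commutative with $1$. A homomorphism $\varphi:A\to B$ is **Weierstrass** if $B=B^\times\cdot\varphi(A)$. An ideal of $B$ is **extended** if it is generated by elements of $\varphi(A)$. For a prime $P$ of $B$ we write $\mathfrak p=\varphi^{-1}(P)$, and we denote residue fields by $\kappa(\cdot)$.

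### Previous results

The best general criterion I know is the following.

**Theorem** (Cường [C, Theorem 2.3]). *A flat homomorphism $A\to B$ of Noetherian rings, with $B$ local, is Weierstrass if and only if, for every prime $P$ of $B$, the ideal $P$ is extended and either $PB_P$ is principal or $\kappa(\mathfrak p)=\kappa(P)$.*

Outside the flat local setting, the property has been studied for special classes of rings and under other names.

* Heinzer and Roitman [HR] call Weierstrass overrings of a domain *well-centered*. They prove that a finitely generated flat well-centered overring of a Noetherian domain is a localization. They also give non-flat examples in which $A$ and $B$ share a maximal ideal [HR, 3.9, 3.10].
* Moles [Mo] calls $A$ an *associated* subring of $B$. He determines when all ideals of a Dedekind domain $B$ are extended. For an order $A$ in a number field with maximal order $B$, he proves that $A\subseteq B$ is Weierstrass exactly when all ideals are extended and the class groups agree.
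* Moles and Swanson [MS] study polynomial and power series extensions in one variable.

### New results

For a prime $P$ of $B$, let $V_P=PB_P/P^2B_P$, and let $W_P\subseteq V_P$ be the image of $\mathfrak pA_{\mathfrak p}$. We do not extend scalars, so $W_P$ is only a $\kappa(\mathfrak p)$-subspace. Put
$$d(P)=[\kappa(P):\kappa(\mathfrak p)],\qquad c(P)=\dim_{\kappa(\mathfrak p)}V_P/W_P .$$
Consider three conditions.

* **(a)** Every prime $P$ of $B$ is extended.
* **(b)** For every prime $P$ of $B$, either $PB_P$ is principal or $c(P)<d(P)<\infty$.
* **(c)** If $J,J'$ are extended ideals and $s\in A$, then $J\cap J'$ and $(J:_Bs)$ are extended.

**Theorem A.** *Let $\varphi:A\to B$ be any homomorphism of Noetherian rings, with $B$ semilocal. Then $\varphi$ is Weierstrass if and only if (a), (b) and (c) hold. Condition (c) may be omitted in each of the following cases:*

1. *$\varphi$ is flat;*
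2. *$\varphi$ is finite;*
3. *$B$ is a domain of finite type over $A$;*
4. *$\varphi$ is a local homomorphism of local rings and $A$ is complete.*

*In cases 2 and 4 it suffices to check (a) and (b) at the maximal ideals of $B$.*

*If $B$ is not assumed semilocal, all these statements hold with "$\varphi$ is Weierstrass" replaced by "every ideal of $B$ is extended".*

Cường's theorem is case 1 with $B$ local. Indeed, if $\varphi$ is flat and $P$ is extended, then $V_P=W_P\otimes_{\kappa(\mathfrak p)}\kappa(P)$. For finite $d=d(P)$ this gives $c(P)=n(d-1)$, where $n=\dim_{\kappa(P)}V_P$. When $n\ge2$, the inequality $n(d-1)<d$ means $d=1$.

Without flatness, every pair $0\le c<d$ occurs (Example 6.3). Condition (c) cannot be omitted in general, even for maps of finite type with trivial residue extensions (Example 6.4).

**Theorem B.** *Let $A\subseteq B$ be Noetherian rings. Suppose that the extension is faithfully flat, or finite, or that $B$ is a domain of finite type over $A$ with $\operatorname{Spec}B\to\operatorname{Spec}A$ surjective. Then $A\subseteq B$ is Weierstrass if and only if (a) and (b) hold and $\operatorname{Pic}A\to\operatorname{Pic}B$ is injective. For a finite extension it suffices to check (a) and (b) at maximal ideals.*

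This extends Moles's theorem on orders to arbitrary dimension and to rings with zero divisors. No criterion is claimed when $B$ is not semilocal and the map on spectra is not surjective.

Section 6 gives consequences and examples. Section 7 removes normality and localization from Cường's preparation theorems for curves, and answers the question in [C, Remark 3.4].

## 2. Subspaces that meet every line

**Lemma 2.1.** *Let $L/k$ be a field extension of degree $d\le\infty$. Let $V$ be an $L$-vector space with $2\le\dim_LV<\infty$, and let $W\subseteq V$ be a finite-dimensional $k$-subspace. The following are equivalent.*

1. *Every $L$-line in $V$ contains a nonzero vector of $W$.*
2. *$d<\infty$ and $\dim_kV/W<d$.*
3. *$V=W+Lx$ for some $x\in W$.*

*Proof.* (3)⇒(2). The nonzero $L$-space $V/Lx$ is finite-dimensional over $k$, so $d<\infty$. The map $\lambda\mapsto\lambda x$ induces a surjection $L/k\to V/W$.

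(2)⇒(1). An $L$-line has $k$-dimension $d$, so it cannot inject into $V/W$.

(1)⇒(2). Fix an $L$-basis of $V$. The coordinates of the vectors of $W$ span a finite-dimensional $k$-subspace $E\subseteq L$. Applying (1) to the line through $(1,\lambda,0,\dots,0)$ shows that every $\lambda\in L$ is a ratio of elements of $E$. In particular $L/k$ is finitely generated.

If $L/k$ were transcendental, $L$ would have a nontrivial valuation that is trivial on $k$. Elements with distinct values are $k$-linearly independent, so this valuation takes finitely many values on $E\setminus\{0\}$. It then takes finitely many values on $L^\times$, which is impossible. Thus $d<\infty$.

Put $N=\dim_kV$ and $w=\dim_kW$. We must show that $N<d+w$. If $k$ has $q<\infty$ elements, then (1) gives
$$q^N-1\le(q^d-1)(q^w-1)<q^{d+w}-1,$$
as required.

Suppose $k$ is infinite. Fix a $k$-basis of $L$, and let $E_i\subseteq L$ be the affine hyperplane on which the $i$-th coordinate is $1$. By (1), $V$ is the union of the images of the $d$ multiplication maps $E_i\times W\to V$. These are polynomial maps $k^{d-1+w}\to k^N$. If $N>d-1+w$, the components of each map are algebraically dependent, so each image lies in a hypersurface. Finitely many hypersurfaces cannot cover $k^N$. Hence $N<d+w$.

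(2)⇒(3). Give $V^*=\operatorname{Hom}_k(V,k)$ the $L$-action $(\lambda\xi)(v)=\xi(\lambda v)$. The annihilator $U=W^\perp$ has $k$-dimension less than $d$. Choose an $L$-subspace $H\subseteq V^*$ maximal subject to $H\cap U=0$, and put $r=\dim_LV^*/H$.

By maximality, the image of $U$ meets every $L$-line of $V^*/H$ nontrivially. If $r\ge2$, the implication (1)⇒(2) gives $\dim_kU>(r-1)d\ge d$, a contradiction. So $r\le1$.

Hence $H^\perp\subseteq V$ is an $L$-subspace of dimension at most one. Since $H\cap U=0$, we have $W+H^\perp=V$. By (1), $H^\perp=Lx$ for some $x\in W$. ∎

## 3. The local criterion

The next lemma is a form of the inequality between the Dilworth and Rees numbers; compare [W].

**Lemma 3.1.** *Let $(A,\mathfrak m,k)$ be a Noetherian local ring, $M$ a finite $A$-module, and $x\in\mathfrak m$. If $N_2\subseteq N_1\subseteq M$ are submodules with $\mathfrak mN_1\subseteq N_2$, then*
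$$\dim_kN_1/N_2\le\ell_A(M/xM).$$

*Proof.* By Artin–Rees, $N_1\cap\mathfrak m^tM\subseteq\mathfrak mN_1$ for some $t$. Let $\bar N$ be the image of $N_1$ in $\bar M=M/\mathfrak m^tM$. Then $N_1/N_2$ is a quotient of $\bar N/x\bar N$. The kernel and cokernel of an endomorphism of a module of finite length have equal length. Therefore
$$\ell(\bar N/x\bar N)=\ell(0:_{\bar N}x)\le\ell(0:_{\bar M}x)=\ell(\bar M/x\bar M)\le\ell(M/xM).\qquad∎$$

Let $\varphi:(A,\mathfrak m,k)\to(B,\mathfrak n,L)$ be a local homomorphism of Noetherian local rings. Write $V,W,c,d$ for the data attached to $\mathfrak n$, and consider the condition
$$V=W+Lx\quad\text{for some }x\in W.\tag{$*$}$$
By Nakayama's lemma, $\mathfrak n$ is extended exactly when $W$ spans $V$ over $L$. Together with Lemma 2.1, this shows:

> Condition $(*)$ holds if and only if $\mathfrak mB=\mathfrak n$ and either $\mathfrak n$ is principal or $c<d<\infty$.

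Clearly $(*)$ passes to $A\to B/J$ for every proper ideal $J$. It is also unchanged by completing both rings.

**Proposition 3.2.** *If $\varphi$ is Weierstrass, then $(*)$ holds. The converse holds if $B$ is finite over $A$, if $B$ is Artinian, or if $A$ is complete.*

*Proof.* If $\varphi$ is Weierstrass, then $\mathfrak n=B^\times\varphi(\mathfrak m)$, so $W$ meets every line of $V$ nontrivially. This gives $(*)$, directly if $\dim_LV\le1$ and by Lemma 2.1 otherwise.

Conversely, assume $(*)$. If $\dim_LV\le1$, then $\mathfrak n=xB$ with $x\in\varphi(\mathfrak m)$. By Krull's intersection theorem, every nonzero element of $B$ is a unit times a power of $x$, and we are done.

Otherwise $d<\infty$, and $B$ is finite over $A$ in all three cases. For Artinian $B$ this is clear. For complete $A$ it follows from [Ma, Theorem 8.4], since $B/\mathfrak mB=L$ and $B$ is $\mathfrak m$-adically separated. Replacing $A$ by its image, assume $A\subseteq B$.

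By $(*)$, there is $x\in\mathfrak m$ with $\mathfrak n=\mathfrak m+xB+\mathfrak n^2$. Since $\mathfrak n^2=\mathfrak m\mathfrak n$, Nakayama's lemma over $A$ gives
$$\mathfrak n=\mathfrak m+xB.\tag{3.1}$$
Let $M$ be the finite $A$-module $\mathfrak n/\mathfrak m$. By (3.1), multiplication by $x$ maps $B$ onto $M/xM=\mathfrak n/(\mathfrak m+x\mathfrak n)$. This map kills $A+\mathfrak n$, so
$$\ell_A(M/xM)\le d-1.\tag{3.2}$$

Suppose that some $b\in B$ has no unit multiple in $A$. Then $0\ne b\in\mathfrak n$ and $bB\cap\mathfrak m\subseteq b\mathfrak n$. Hence
$$\frac{bB+\mathfrak m}{b\mathfrak n+\mathfrak m}\;\cong\;\frac{bB}{b\mathfrak n+(bB\cap\mathfrak m)}\;=\;\frac{bB}{b\mathfrak n}\;\cong\;L .$$
This is a subquotient of $M$ that is killed by $\mathfrak m$ and has $k$-dimension $d$. That contradicts (3.2) and Lemma 3.1. ∎

In particular, *a finite extension $(A,\mathfrak m)\subseteq(B,\mathfrak n)$ of Noetherian local rings is Weierstrass if and only if $\mathfrak n=\mathfrak m+xB$ for some $x\in\mathfrak m$.*

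## 4. Proof of Theorem A

Let $\varphi:A\to B$ be a homomorphism of Noetherian rings. We write $B_{\mathfrak p}=B\otimes_AA_{\mathfrak p}$. For $b\in B$, consider the $A$-module
$$U_b=\{u\in B: ub\in\varphi(A)\}.$$
Thus $\varphi$ is Weierstrass exactly when every $U_b$ contains a unit.

**Lemma 4.1.**

1. *Every ideal of $B$ is extended if and only if $U_bB=B$ for all $b\in B$.*
2. *If (a) holds, then $B_{\mathfrak p}=B_P$ for every prime $P$.*
3. *Assume (a). If $U\subseteq B$ is an $A$-submodule with $UB=B$, then $U$ is not contained in a finite union of primes of $B$.*
4. *If $B$ is semilocal, then $\varphi$ is Weierstrass if and only if every ideal of $B$ is extended.*
5. *Suppose that, for every maximal ideal $P$, we have $B_{\mathfrak p}=B_P$ and $A_{\mathfrak p}\to B_P$ is Weierstrass. Then every ideal of $B$ is extended.*

*Proof.* (1) It suffices to consider principal ideals. We have $bB\cap\varphi(A)=bU_b$. So $bB$ is extended exactly when $B=U_bB+\operatorname{Ann}_B(b)$. Finally, $\operatorname{Ann}_B(b)\subseteq U_b$.

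(2) If $Q$ is a prime with $\varphi^{-1}(Q)\subseteq\mathfrak p$, then $Q=\varphi^{-1}(Q)B\subseteq P$. So $B_{\mathfrak p}$ is local, with maximal ideal $PB_{\mathfrak p}$.

(3) We may assume that the given primes $P_i$ are pairwise incomparable. By (a), so are their contractions $\mathfrak p_i$. Choose $u_i\in U\setminus P_i$ and $s_i\in\bigl(\bigcap_{j\ne i}\mathfrak p_j\bigr)\setminus\mathfrak p_i$. Then $\sum s_iu_i\in U$ lies in no $P_i$.

(4) One direction is clear. For the other, apply (1), and then (3) to $U_b$ and the maximal ideals.

(5) Let $b\in B$ and let $P$ be maximal. Some unit of $B_{\mathfrak p}$ multiplies $b$ into the image of $A_{\mathfrak p}$. Clearing denominators, which lie in $A\setminus\mathfrak p$, gives an element of $U_b\setminus P$. Now use (1). ∎

By part (4), it suffices to prove Theorem A for arbitrary $B$ and for the property that every ideal is extended.

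**Necessity.** Suppose every ideal is extended. Then (a) and (c) are immediate. Every ideal of $B_P$ is extended from $A_{\mathfrak p}$, so $A_{\mathfrak p}\to B_P$ is Weierstrass by Lemma 4.1(4). Proposition 3.2 gives (b).

**Sufficiency.** Assume (a), (b) and (c). Let $Q$ be a $P$-primary ideal, choose $t\geq1$ with $P^t\subseteq Q$, and put $J=\varphi^{-1}(Q)B$. By (a), $P^t=\mathfrak p^tB\subseteq J$.

The map $A_{\mathfrak p}\to B_P/P^tB_P$ satisfies $(*)$ and has Artinian target, so it is Weierstrass. Since $Q$ is the contraction of $QB_P$, it follows that $QB_P=JB_P$. As $B_P=B_{\mathfrak p}$, there is $s\in A\setminus\mathfrak p$ with $sQ\subseteq J$. Then
$$Q\subseteq(J:_Bs)\subseteq(Q:_Bs)=Q.$$
By (c), $Q$ is extended. By primary decomposition and (c), every ideal is extended.

We now treat the four special cases.

**Case 1.** A flat homomorphism satisfies (c), by [Ma, Theorem 7.4].

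**Case 2.** Assume (a) and (b) at each maximal ideal $P$. Since $B$ is finite over $A$, every maximal ideal of $B_{\mathfrak p}$ contains $\mathfrak pB_{\mathfrak p}=PB_{\mathfrak p}$. Thus $B_P=B_{\mathfrak p}$, and this ring is finite over $A_{\mathfrak p}$. Apply Proposition 3.2 and Lemma 4.1(5).

**Case 3.** Assume (a) and (b). Replace $A$ by its image. By Lemma 4.1(2) and (5), we may assume that $(A,\mathfrak m)\subseteq(B,\mathfrak n)$ is a local extension of local domains, still of finite type. We must show that it is Weierstrass.

*Claim: $B/aB$ is finite over $A$ for every nonzero $a\in\mathfrak m$.*

By (a), the map on spectra is injective, so $B$ is quasi-finite over $A$. Zariski's main theorem [St, Tag 00QB] gives a finite $A$-subalgebra $C\subseteq B$ such that $\operatorname{Spec}B\to\operatorname{Spec}C$ is an open immersion. (That theorem is used for a related purpose in [HR, Theorem 3.6].) Put $\mathfrak q=\mathfrak n\cap C$, a maximal ideal. Then $B=C_{\mathfrak q}$, and the set $\Omega$ of primes contained in $\mathfrak q$ is open. Since $C$ is a Noetherian domain, only finitely many primes of height one lie outside $\Omega$.

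Suppose that a maximal ideal $\mathfrak q'\ne\mathfrak q$ has height at least two. Choose $f\in\mathfrak q'$ outside $\mathfrak q$ and outside those finitely many primes. A minimal prime of $fC$ has height one, lies outside $\Omega$, and is not on the list. This is a contradiction.

So every prime outside $\Omega$ is a maximal ideal of height one. If such a prime contains $a$, it is an isolated point of $\operatorname{Spec}(C/aC)$. Hence $\operatorname{Spec}(B/aB)$ is open and closed in $\operatorname{Spec}(C/aC)$. Thus $B/aB$ is a direct factor of $C/aC$, which proves the claim.

Now let $0\ne b\in\mathfrak n$. Lemma 4.1(2), applied to the zero ideal, shows that every nonzero ideal of $B$ meets $A$ nontrivially. Choose $0\ne a\in b\mathfrak n\cap A$. By the claim and Proposition 3.2, $A\to B/aB$ is Weierstrass. So $ub\in A+aB\subseteq A+b\mathfrak n$ for some unit $u$. Hence $(u-\nu)b\in A$ for some $\nu\in\mathfrak n$, and $u-\nu$ is a unit.

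**Case 4.** This is contained in Proposition 3.2. ∎

## 5. Proof of Theorem B

**Theorem 5.1.** *Let $A\subseteq B$ be Noetherian rings such that $\operatorname{Spec}B\to\operatorname{Spec}A$ is surjective and $\operatorname{Ass}_A(B/A)$ is finite. Then $A\subseteq B$ is Weierstrass if and only if every ideal of $B$ is extended and $\operatorname{Pic}A\to\operatorname{Pic}B$ is injective.*

*Proof.* In both directions we may assume that every ideal is extended. Then, for each prime $\mathfrak p$ of $A$, the ideal $\mathfrak pB$ is the unique prime over $\mathfrak p$. By Lemma 4.1, for every maximal ideal $\mathfrak m$ of $A$, the ring $B_{\mathfrak m}$ is local and $A_{\mathfrak m}\subseteq B_{\mathfrak m}$ is Weierstrass.

Put
$$\Sigma=\operatorname{Ass}A\cup\operatorname{Ass}_A(B/A),\qquad S=A\setminus\bigcup_{\mathfrak p\in\Sigma}\mathfrak p.$$
An element $a\in S$ is a nonzerodivisor on $A$ and on $B/A$. Hence it is a nonzerodivisor on $B$, and $aB\cap A=aA$.

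Call $a\in A_{\mathfrak m}$ *good* if it lies in no $\mathfrak pA_{\mathfrak m}$ with $\mathfrak p\in\Sigma$ and $\mathfrak p\subseteq\mathfrak m$. Since associated primes localize, we have in the same way:

> (†) A good element $a$ is a nonzerodivisor on $B_{\mathfrak m}$, and $aB_{\mathfrak m}\cap A_{\mathfrak m}=aA_{\mathfrak m}$.

*Suppose that $\operatorname{Pic}A\to\operatorname{Pic}B$ is injective.* Let $b\in B$. By Lemma 4.1(1) and (3), there is $u\in U_b$ lying in no $\mathfrak pB$ with $\mathfrak p\in\Sigma$. Put $I=uB\cap A$, so that $IB=uB$.

For each maximal ideal $\mathfrak m$, the element $u$ is a unit of $B_{\mathfrak m}$ times some $a\in A_{\mathfrak m}$. By the choice of $u$, this $a$ is good. By (†), $I_{\mathfrak m}=aA_{\mathfrak m}$. Consequently $u$ is a nonzerodivisor, $I$ is invertible, and
$$I\otimes_AB\cong IB=uB\cong B.$$
By hypothesis, $I=a_0A$ for some $a_0$. Then $a_0B=uB$, so $a_0\in S$ and $u=a_0v$ with $v\in B^\times$. Now $a_0(vb)=ub\in A$, and $a_0$ is a nonzerodivisor on $B/A$. Hence $vb\in A$.

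*Suppose that $A\subseteq B$ is Weierstrass.* Let $\mathcal L$ be an invertible $A$-module with $\mathcal L\otimes_AB\cong B$. The ring $S^{-1}A$ is semilocal, so $S^{-1}\mathcal L$ is free. Clearing denominators gives a map $\mathcal L\to A$ that becomes an isomorphism after inverting $S$. It is injective because $S$ consists of nonzerodivisors.

Thus $\mathcal L$ is isomorphic to an ideal $I$ that meets $S$. Each $I_{\mathfrak m}$ is generated by a good element. By (†), $IB\cap A=I$ and $IB\cong I\otimes_AB\cong B$. So $IB$ is principal, and the Weierstrass property gives $IB=a_0B$ with $a_0\in A$.

If $a_0$ lay in some $\mathfrak p\in\Sigma$, then $I\subseteq\mathfrak pB\cap A=\mathfrak p$, which is false. So $a_0\in S$, and $I=a_0B\cap A=a_0A$. Hence $\mathcal L$ is trivial. ∎

*Proof of Theorem B.* Both sides of the equivalence imply (a) (in the finite case, by Theorem A), so assume (a). By Theorems A and 5.1, it remains to check that $\operatorname{Ass}_A(B/A)$ is finite.

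For finite extensions this is clear. For faithfully flat extensions, $B/A$ is flat, so $\operatorname{Ass}_A(B/A)\subseteq\operatorname{Ass}A$.

In the third case write $B=A[b_1,\dots,b_r]$. By Lemma 4.1(2), $B\otimes_A\operatorname{Frac}A$ is a field, so the $b_i$ are algebraic over $\operatorname{Frac}A$. Choose $0\ne f\in A$ such that all $fb_i$ are integral over $A$, and put $C=A[fb_1,\dots,fb_r]$. Then $C\subseteq B\subseteq C_f$. The module $C_f/C$ has an exhaustive ascending filtration with quotients $C/fC$. Therefore
$$\operatorname{Ass}_A(B/A)\subseteq\operatorname{Ass}_A(C/A)\cup\operatorname{Ass}_A(C/fC),$$
which is a finite set. ∎

## 6. Consequences and examples

**Corollary 6.1.**

1. *If $A\subseteq B$ is a finite Weierstrass extension of Noetherian rings, then the support of $B/A$ has dimension at most one.*
2. *Let $A\to B$ be a local Weierstrass homomorphism of Noetherian local rings, with $\hat A$ normal and $\dim A=\dim B\ge2$. Then $\hat A\to\hat B$ is an isomorphism. In particular, $A\to B$ is flat.*

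*Proof.* (1) By Lemma 4.1 we may assume that both rings are local. If $\mathfrak n$ is principal, then $\dim A=\dim B\le1$. Otherwise (3.2) shows that $\mathfrak n/\mathfrak m$ has dimension at most one, and it has finite colength in $B/A$.

(2) Condition $(*)$ passes to $\hat A\to\hat B$, and $\mathfrak n$ is not principal. By Proposition 3.2 and its proof, this map is Weierstrass and finite. It is injective because $\hat A$ is a domain of the same dimension as $\hat B$. The Weierstrass property then makes $\hat B$ a domain. By (1), $\hat B/\hat A$ is a torsion module, so normality gives $\hat A=\hat B$. ∎

**Corollary 6.2.** *Let $A\subsetneq B$ be a finite extension of Noetherian rings, with conductor $\mathfrak f=(A:B)$. Then $A[[X]]\subseteq B[[X]]$ is Weierstrass if and only if $A\subseteq B$ is Weierstrass and $B/\mathfrak f$ is a finite product of fields. For $r\ge2$, the extension $A[[X_1,\dots,X_r]]\subseteq B[[X_1,\dots,X_r]]$ is never Weierstrass.*

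*Proof.* Consider $r\ge1$ variables. Setting them equal to zero shows that $A\subseteq B$ must be Weierstrass, so assume this. Adjoining power series variables does not change Picard groups. The maximal ideals of $B[[X_1,\dots,X_r]]$ are the ideals $P'=(P,X_1,\dots,X_r)$ with $P$ maximal in $B$, and they are extended. By Theorem B, only (b) at these ideals is in question. We have
$$d(P')=d(P),\qquad c(P')=c(P)+r\,(d(P)-1).$$

If $r\ge2$, then (b) forces $d(P)=1$ for every maximal $P$. Nakayama's lemma then gives $A=B$, a contradiction.

If $r=1$, then (b) at $P'$ is equivalent to $c(P)=0$; both hold when $V_P=0$. By Nakayama's lemma, $c(P)=0$ means $PB_P=\mathfrak pA_{\mathfrak p}$, or equivalently $PB_P\subseteq\mathfrak fB_P$. This holds for every maximal $P$ exactly when $B/\mathfrak f$ is a finite product of fields. ∎

**Example 6.3 (all pairs $c<d$ occur).** Let $L/k$ have finite degree $d$. Let $B=L[[X_1,\dots,X_n]]$ with $n\ge2$, and let $\mathfrak n$ be its maximal ideal. For a $k$-subspace $W$ of codimension $c$ in the space of linear forms, put $A=k+W+\mathfrak n^2$. Both rings are finite over $k[[X_1^2,\dots,X_n^2]]$. By Theorem A, $A\subseteq B$ is Weierstrass exactly when $c<d$.

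Likewise, $A'=k[[X_1]]+(X_2,\dots,X_n)B$ has $c=d-1$, so $A'\subseteq B$ is Weierstrass. For $d>1$, the module $B/A'$ has dimension one. Thus Corollary 6.1(1) is sharp.

**Example 6.4 (condition (c) is needed).** Let $T$ be the semilocalization of $k[t]$ at $(t)$ and $(t-1)$. Let $D=k+t(t-1)T$, the local ring of a node. Let $O=T[1/(t-1)]=k[t]_{(t)}$. Put
$$A=D[X,Y]/(X,Y)^2\ \subseteq\ B=O[X,Y]/(X,Y)^2 .$$
This is a local extension of finite type. The two primes of $B$ are $(X,Y)$ and $(t(t-1),X,Y)$. Both are extended and have $d=1$ and $c=0$. So (a) and (b) hold.

The unit multiples of $b=X+(t-1)^{-1}Y$ are the elements $ub$ with $u\in O^\times$. If $ub\in A$, then $u\in D\cap O^\times=D^\times$, and hence $(t-1)^{-1}\in D$. This is false, so the extension is not Weierstrass.

Thus "domain" cannot be dropped from case 3 of Theorem A. Moreover, all the maps $A_{\mathfrak p}\to B_P/P^jB_P$ are surjective here, as they are for the identity of $B$. So no condition on their images can replace (c).

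**Example 6.5 (the Picard condition is needed).** Let $A$ be a Dedekind domain with nontrivial class group. Let $B$ be the Nagata ring $A(X)$, the localization of $A[X]$ at the polynomials with unit content. Then $B$ is a faithfully flat principal ideal domain whose maximal ideals are extended. Conditions (a) and (b) hold, but $A\subseteq B$ is not Weierstrass, by Theorem B.

## 7. Functions on curves

Cường considers the ring $R_U$ of functions regular along a subset $U$ of the closed fiber of a normal projective curve. The base is a complete one-dimensional local domain. He proves that $R_U\to(\widehat R_U/P_0)_Q$ is Weierstrass for every minimal prime $P_0$ and maximal ideal $Q\supseteq P_0$ [C, Theorems 3.3 and 3.6]. In cases where $\widehat R_U$ is a domain, he asks whether $R_U\to\widehat R_U$ itself is Weierstrass [C, Remark 3.4].

For suitable open subsets of one component, over a complete discrete valuation ring, the corresponding statement for fraction fields is due to Harbater, Hartmann and Krashen [HHK, Theorem 3.1(a)]. The following direct argument shows that normality, projectivity and the localization at $Q$ are all unnecessary.

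**Theorem 7.1.** *Let $(R,\mathfrak r)$ be a complete Noetherian local ring of dimension one. Let $A$ be a Noetherian $R$-algebra such that every nonminimal prime of $A/\mathfrak rA$ has residue field finite over $R/\mathfrak r$. Let $\hat A$ be the $\mathfrak r$-adic completion of $A$. Then $A\to\hat A/P_0$ is Weierstrass for every prime $P_0$ of $\hat A$.*

The hypothesis holds for any localization of a finitely generated $R$-algebra whose closed fiber has dimension at most one. It also holds for Cường's rings $R_U$; see the proof of [C, Proposition 3.2]. Taking $P_0=0$ answers his question affirmatively.

*Proof.* Choose $t\in R$ with $\sqrt{tR}=\mathfrak r$. Let $P$ be a prime of $\hat A$ that contains $t$ or is not minimal. Following [C, Proposition 3.2], we first show that $P$ is extended and that $A\to\hat A/P$ is surjective.

If $t\in P$, this follows from $\hat A/t\hat A=A/tA$. Otherwise every prime containing $P+\mathfrak r\hat A$ has height at least two, so it is not minimal over $t\hat A$. By hypothesis, $\hat A/(P+\mathfrak r\hat A)$ is then Artinian and finite over $R/\mathfrak r$. It is spanned by finitely many elements of $A$. By [Ma, Theorem 8.4], these elements generate the $\mathfrak r$-adically separated $R$-module $\hat A/P$. Thus $A/\mathfrak p=\hat A/P$ is finite over $R$, hence complete. It follows that $\hat A/\mathfrak p\hat A=A/\mathfrak p$, so $P=\mathfrak p\hat A$.

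Now put $B=\hat A/P_0$, and let $\bar A$ be the image of $A$ in $B$. If $t\in P_0$, then $\bar A=B$. Otherwise let $0\ne b\in B$. The nonzero ideal $tbB$ contains a product $P_1\cdots P_r$ of nonzero primes of $B$. By the first step, $P_i=\mathfrak p_iB$ and $B=\bar A+\mathfrak p_iB$ for each $i$. Substituting these equalities into one another gives
$$B=\bar A+\mathfrak p_1\cdots\mathfrak p_rB=\bar A+tbB .$$
Write $b=a+tbb'$ with $a\in\bar A$ and $b'\in B$. Then $a=(1-tb')b$. The factor $1-tb'$ is a unit, because $t$ lies in the Jacobson radical of $B$. ∎
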